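\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frm}{{\mathfrak m}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The Gromov-Witten potentials of the plane]{Irreducibility and algebraic independence of the Gromov-Witten potentials of the plane}
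\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in no genus do the numbers of plane curves of degree $d$ satisfy a linear recursion in $d$ with polynomial coefficients. More strongly, their generating series cannot be obtained from linear differential equations, nonlinear equations of order at most two, abelian functions and quasi-modular forms. We also determine exactly which sets of these series are algebraically dependent: the series of genus 1 and any three others are independent, while any four of genus different from 1 satisfy a polynomial relation.
\end{abstract}

\maketitle

Let $N_{g,d}$ be the number of irreducible complex plane curves of degree $d$ and geometric genus $g$ through $3d-1+g$ general points. These numbers are the Gromov-Witten invariants of $\PP^2$ \cite{V}, and the genus-$g$ Gromov-Witten potential is essentially the series
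\[ \Phi_g=\sum_{d\ge1}\frac{N_{g,d}}{(3d-1+g)!}\,q^d. \]
They can be computed by Kontsevich's quadratic recursion for $g=0$ \cite{KM}, and by the recursion of Caporaso and Harris in general \cite{CH}. Several neighbouring problems have much more explicit answers. For a fixed number of nodes, the count of plane curves is eventually polynomial in $d$ \cite{FM}. For fixed genus, the counts in primitive classes on K3 surfaces are the coefficients of quasi-modular forms \cite{BL}. So one would like to know whether $\Phi_g$ can be expressed through known functions, or whether the $N_{g,d}$ at least obey a linear recursion in $d$. To our knowledge this has not been decided in any genus.

The closest earlier work concerns $g=0$. Di Francesco and Itzykson wrote Kontsevich's recursion as a differential equation of order 3 and studied the singularity of $\Phi_0$ \cite{DI}. Dubrovin \cite{D} and Manin \cite{Man} transformed this equation into a case of Painlev\'e VI, and Guzzetti parametrized $\Phi_0$ by the corresponding solution \cite{Gu2}. Painlev\'e VI is known to be irreducible, by work of Watanabe \cite{W} and of Cantat and Loray \cite{CL}. However, its independent variable is not $q$ but an algebraic function of $\Phi_0$ and its derivatives. Such a change of variable matters for our question: the $j$-function is not a classical function, although its inverse is a quotient of hypergeometric series.

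We will answer the question negatively in every genus. Call a differential field \emph{accessible} if it is built from $\CC$ in finitely many steps, each of which adjoins a solution of an algebraic differential equation of order at most 2, a solution of a linear differential equation of any order, or abelian or quasi-modular functions of functions already constructed (see definition \ref{accessible}). Every classical function in the sense of Umemura \cite{U}, and every Painlev\'e transcendent in the variable $q$, lies in such a field. Our main result, theorem \ref{main}, says the following about any accessible field $L$.
\begin{enumerate}
\item The least order of an algebraic differential equation for $\Phi_g$ over $L$ is 3 if $g\ne1$, and 4 if $g=1$.
\item For distinct $g_1,g_2,g_3\ne1$ the series
\[ \Phi_1,\ \Phi_{g_1},\ \Phi_{g_2},\ \Phi_{g_3} \]
are algebraically independent over $L$. Any four $\Phi_g$ with $g\ne1$ are algebraically dependent over $\QQ$.
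\end{enumerate}
In particular no $\Phi_g$ is holonomic, so there is no linear recursion. Statement (i) is an analogue for plane curves of the theorems of Mahler \cite{Mah} and of Freitag and Scanlon \cite{FS} on modular functions.

The proof has two parts. First, the vector field of Kontsevich's equation has a curve of singular points with non-resonant eigenvalues. Comparing its behaviour there and at infinity, we find that it has no invariant surface except one discriminant, and no invariant plane field tangent to it. The use of leading forms for such purposes goes back to Umemura \cite{U}. The strategy of deducing minimality from the absence of invariant foliations and webs, tested at a non-resonant singularity, is that of Jaoui \cite{J}. Second, Givental's formula makes every $\Phi_g$ with $g\ge2$ a rational function on the three-dimensional phase space of the same equation. We compute the beginning of its leading polar part along the singular curve, for all $g$ at once. This reduces (ii) to a $3\times3$ determinant.

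Section \ref{equation} studies the vector field, and section \ref{genus0} applies the results to $\Phi_0$. In section \ref{higher} we pass to higher genus and prove the main theorem, up to the independence of three potentials over $\CC$. That computation occupies section \ref{polar}. Section \ref{examples} gives numerical checks.


\section{Kontsevich's differential equation}\label{equation}

Write $'$ for $q\,\frac d{dq}$, and set $a=\Phi_0$, $b=\Phi_0'$, $c=\Phi_0''$. Kontsevich's recursion is equivalent to
\begin{equation}\label{ode}
(27+2b-3c)\,c'=6a-33b+54c+c^2
\end{equation}
(see \cite{DI}). Throughout this section we regard $a,b,c$ as independent variables. The polynomials
\[ h=2c+27,\qquad w=27+2b-3c,\qquad e=6a-33b+54c+c^2+9w \]
form another coordinate system on affine 3-space. Equation (\ref{ode}) corresponds to the vector field $X=D/w$, where
\[ D=w\,(b\,\partial_a+c\,\partial_b)+(e-9w)\,\partial_c. \]
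In the new coordinates we have
\begin{equation}\label{system}
Dh=2e-18w,\qquad Dw=hw-3e,\qquad De=he-12hw+3w^2.
\end{equation}
Let $\delta$ be the discriminant of the cubic $\chi(y)=y^3+hy^2+ey+w^2$. Applying $D$ to the coefficients of $\chi$ gives
\[ D\chi+(y^2+hy+6w)\,\partial_y\chi=(3y+2h)\,\chi. \]
So the roots satisfy $Dy_i=y_i^2+hy_i+6w$, and therefore
\begin{equation}\label{disc}
D\delta=2\delta\sum_{i<j}(y_i+y_j+h)=2h\,\delta.
\end{equation}
We want to show that $\delta=0$ is the only invariant surface, even if we allow non-constant coefficients.

\begin{convention}
All differential fields contain $\CC$ and have a $\CC$-linear derivation. In this section $(L,\partial)$ is an arbitrary differential field. We let $\partial$ act on the coefficients of functions and differential forms over $L$, and set $D_L=w\,\partial+\Lie_D$.
\end{convention}

We begin near the curve $\Gamma=\{w=e=0\}$, on which $D$ vanishes. Let $\rho=\sqrt h$, and let $\calO=L(\rho)[[w,e]]$ with maximal ideal $\frm$. Coprime polynomials in $L[a,b,c]$ stay coprime in $\calO$, since the ideal that they generate there contains a power of $\frm$.

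By (\ref{system}) we have $D_L\calO\subset\frm$, so $D_L$ acts $L(\rho)$-linearly on each $\frm^n/\frm^{n+1}$. On $\frm/\frm^2$ its eigenvectors and eigenvalues are
\[ y_\pm=e\mp2\rho w,\qquad \lambda_\pm=\rho^2\pm6\rho. \]
Hence $y_+^iy_-^j$ has eigenvalue $i\lambda_++j\lambda_-$. The crucial point is that $\lambda_+$ and $\lambda_-$ are linearly independent over $\QQ$.

\begin{lemma}\label{local}
There are $\hat\rho,\hat y_\pm\in\CC(\rho)[[w,e]]$ with $\hat\rho\equiv\rho\bmod\frm$ and $\hat y_\pm\equiv y_\pm\bmod\frm^2$ such that
\[ D\hat\rho=0,\qquad D\hat y_\pm=\hat\lambda_\pm\hat y_\pm,\qquad\text{where }\hat\lambda_\pm=\hat\rho^2\pm6\hat\rho. \]
Moreover:
\begin{enumerate}
\item If $0\ne P\in\calO$ and $D_LP=\kappa P$ with $\kappa\in\calO$, then $P$ is a unit times $\hat y_+^i\hat y_-^j$ for some $i,j\ge0$, and $\kappa\equiv i\lambda_++j\lambda_-\bmod\frm$.
\item If $f$ lies in the fraction field of $\calO$, then $D_Lf$ is not a unit of $\calO$.
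\end{enumerate}
\end{lemma}

\begin{proof}
Take $L=\CC$ first. The list of eigenvalues shows that $D$ is bijective on $\frm$, so we can correct $\rho$ to $\hat\rho$. Likewise $D-\hat\lambda_\pm$ is bijective on $\frm^2$, so we can correct $y_\pm$ to $\hat y_\pm$.

(i): After dividing by powers of $\hat y_\pm$ we may assume that neither of them divides $P$. The image of $P$ in the discrete valuation ring $\calO/(\hat y_\mp)$ then has finite order $n_\pm$. Comparing lowest terms gives $\kappa\equiv n_\pm\lambda_\pm\bmod\frm$. This forces $n_+=n_-=0$, so $P$ is a unit and $\kappa\in\frm$.

(ii): Order the monomials $y_+^iy_-^j$ first by $i+j$ and then by $i$. The exponent of the lowest monomial defines a valuation $\nu$ on the fraction field, with values in $\ZZ^2$. If $\nu(f)=(i,j)$, then $D_Lf/f$ differs from $i\lambda_++j\lambda_-$ by an element of positive valuation. So $\nu(D_Lf)=\nu(f)$ if $\nu(f)\ne0$, and $\nu(D_Lf)>0$ if $\nu(f)=0$. In neither case is $\nu(D_Lf)$ zero.
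\end{proof}

Next we look at infinity. By a \emph{polynomial differential of order $m\ge0$} we mean a homogeneous polynomial of degree $m$ in the commuting symbols $da,db,dc$ with coefficients in $L[a,b,c]$. Contraction with $D$ is denoted $\iota_D$.

\begin{lemma}\label{infinity}
Let $\theta\ne0$ be a polynomial differential of order $m$ with $\iota_D\theta=0$ and $D_L\theta=\kappa\theta$, where $\kappa$ is a polynomial that vanishes on $\Gamma$. Then $m=0$ and $\theta\in L$.
\end{lemma}

\begin{proof}
The operator $D_L$ raises the degree of the coefficients in $a,b,c$ by at most one, so $\kappa$ is affine-linear. As $\Gamma$ is a parabola in the plane $w=0$, we get $\kappa=\gamma w$ with $\gamma\in L$. Adjoin to $L$ a non-zero solution of $\partial\varphi=-\gamma\varphi$ and replace $\theta$ by $\varphi\theta$. We may then assume $D_L\theta=0$.

Let $\theta_n$ be the part of $\theta$ whose coefficients have the highest degree $n$. Let
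\[ D_2=(2b-3c)(b\,\partial_a+c\,\partial_b)+c^2\partial_c \]
be the quadratic part of $D$. Then $\theta_n$ is annihilated by $\iota_{D_2}$ and by $(2b-3c)\,\partial+\Lie_{D_2}$. We pass to the coordinates $(k,J,c)$ by the birational polynomial substitution
\[ a=J+9c+\tfrac92kc^2+\tfrac23k^2c^3,\qquad b=3c+kc^2. \]
It gives $D_2=c^2\partial_c$ and $2b-3c=c\,(3+2kc)$. So $\theta_n$ involves only $dk$ and $dJ$, and each of its coefficients $p\in L[k,J,c]$ satisfies $(3+2kc)\,\partial p+c\,\partial_cp=0$. For $p=\sum_ip_ic^i$ this means
\[ (3\partial+i)\,p_i+2k\,\partial p_{i-1}=0\qquad\text{for all }i\ge0. \]
Descending induction shows that every $p_i$ is killed by a power of $\partial$. On such elements $3\partial+i$ is injective for $i>0$. The equation for $i=0$ gives $\partial p_0=0$, and the following ones then give $p_1=p_2=\dots=0$.

Hence $\theta_n$ is determined by its restriction to the plane $c=0$ in $(k,J,c)$-space. On that plane the substitution is $(a,b,c)=(J,0,0)$, so $\theta_n$ is an $L$-multiple of $J^n(dJ)^m$. But
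\[ J=a-9c-\tfrac92(b-3c)-\frac{2(b-3c)^2}{3c} \]
has a pole along $c=0$, whereas $\theta_n$ is polynomial in $a,b,c$. Thus $n=m=0$.
\end{proof}

\begin{proposition}\label{surfaces}
If an irreducible polynomial $P\in L[a,b,c]$ divides $D_LP$, then it divides $\delta$.
\end{proposition}

\begin{proof}
Since $2h=\lambda_++\lambda_-$, equation (\ref{disc}) and lemma \ref{local} (i) show that $\delta$ is a unit times $\hat y_+\hat y_-$. Suppose that $P$ is coprime to $\delta$, and write $D_LP=\kappa P$. By the same lemma $P$ is a unit in $\calO$ and $\kappa\in\frm$. Lemma \ref{infinity} now gives $P\in L$, a contradiction.
\end{proof}

For the second consequence, let $M$ be an algebraic closure of $L(a,b,c)$, with the derivation $\partial+X$. The $L$-linear derivations of $M$ form a three-dimensional $M$-vector space. We call a subspace \emph{stable} if it is preserved by the commutator with $\partial+X$. The line spanned by $X$ is stable.

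\begin{proposition}\label{planes}
No stable plane contains $X$. In particular $MX$ is the only stable line.
\end{proposition}

\begin{proof}
Suppose that there is such a plane. Write it as the kernel of a 1-form with one coefficient equal to 1, multiply the Galois conjugates of this form, and clear denominators. We obtain a polynomial differential $\theta$ of order $m\ge1$ with coprime coefficients, such that $\iota_D\theta=0$ and $\Lie_{\partial+X}\theta$ is proportional to $\theta$. Because $\iota_D\theta=0$ we have $w\,\Lie_{\partial+X}\theta=D_L\theta$. So $D_L\theta=\kappa\theta$, and $\kappa$ is a polynomial by coprimality.

Over the fraction field of $\calO$, the 1-forms that annihilate $D$ have the basis
\[ d\hat\rho,\qquad \omega=\hat\lambda_-\frac{d\hat y_+}{\hat y_+}-\hat\lambda_+\frac{d\hat y_-}{\hat y_-}. \]
We have $D_L\,d\hat\rho=0$ and
\[ D_L\omega=\hat\lambda_-\,d\hat\lambda_+-\hat\lambda_+\,d\hat\lambda_-=-12\hat\rho^2\,d\hat\rho. \]
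Write $\theta=\sum_{i\le j}f_i\,\omega^i(d\hat\rho)^{m-i}$ with $f_j\ne0$. If $j>0$, the two highest coefficients of $D_L\theta=\kappa\theta$ give $D_L(f_{j-1}/f_j)=12j\hat\rho^2$. This contradicts lemma \ref{local} (ii).

So $\theta=f_0\,(d\hat\rho)^m$. The coefficient of $dh$ in $d\hat\rho$ is a unit, hence $f_0\in\calO$. Since the coefficients of $\theta$ are coprime, $f_0$ is a unit. Therefore $\kappa=D_Lf_0/f_0\in\frm$, contradicting lemma \ref{infinity}.
\end{proof}


\section{Irreducibility in genus 0}\label{genus0}

We return to the actual series $a,b,c$. By (\ref{ode}) the field $K=\CC(a,b,c)$ is a differential field. If $L$ is a differential subfield of some differential extension $\calU$ of $K$, we write $\td(L)$ for the transcendence degree of $LK$ over $L$. We will show that $\td(L)=3$ for all accessible $L$.

Recall that the quantum cohomology of $\PP^2$ has the basis $1,H,H^2$, the potential
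\[ \tfrac12(t_0^2t_2+t_0t_1^2)+t_2^{-1}\,\Phi_0\big|_{q=t_2^3\exp t_1}, \]
and the Euler field $t_0\partial_0+3\partial_1-t_2\partial_2$. For $t_0=0$ and $t_2=1$, quantum multiplication by the Euler field has the matrix
\begin{equation}\label{U}
U=\begin{pmatrix}0&6c-2b&6a-27b+27c\\3&c&6c-2b\\-1&3&0\end{pmatrix}.
\end{equation}
Direct computation gives
\begin{equation}\label{charpoly}
\det(y+c+9-U)=\chi(y),\qquad \det(1,\,U1,\,U^21)=w.
\end{equation}
So $\delta$ is the discriminant of $U$. As $a,b,c$ are all $\frac q2+O(q^2)$, we find $\delta=-3^9q^2+O(q^3)\ne0$.

Let $u_1,u_2,u_3$ be the eigenvalues of $U$, and choose an eigenbasis that is orthonormal for the Poincar\'e pairing. In this basis, let $\psi=(\psi_1,\psi_2,\psi_3)$ be the coordinates of $1$, and let $V$ be the matrix of the grading operator $H^j\mapsto(j-1)H^j$. Then $V$ is skew-symmetric and $V\psi=-\psi$.

\begin{lemma}\label{not2}
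We never have $\td(L)=2$. Consequently, if $\td(L)=3$ and $L_1$ is a differential extension of $L$ of transcendence degree at most 1, then $\td(L_1)=3$.
\end{lemma}

\begin{proof}
If $\td(L)=2$, the relations among $a,b,c$ over $L$ are generated by one irreducible polynomial $P$. Differentiation shows that $D_LP$ is a relation too. So $P$ divides $\delta$ by proposition \ref{surfaces}, although $\delta\ne0$ in $K$.
\end{proof}

The next lemma is the only place where we need more about our particular solution of (\ref{ode}) than $\delta\ne0$. It can also be extracted from the theory of Painlev\'e VI. We use the following results of Dubrovin (\cite{D} lecture 4, see also \cite{Gu1}). The $u_i$ are local coordinates on the Frobenius manifold, and $V$ is a function of $\zeta=(u_3-u_1)/(u_2-u_1)$ that continues meromorphically along every path in $\CC\setminus\{0,1\}$. Each branch determines a unitriangular Stokes matrix up to signs, and continuation changes this matrix by the standard action of the braid group. For $\PP^2$ the orbit contains the matrix with off-diagonal entries $(3,3,3)$.

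\begin{lemma}\label{generic}
We have $\td(\CC)=3$.
\end{lemma}

\begin{proof}
Otherwise $\td(\CC)\le1$ by lemma \ref{not2}. The non-constant function $\zeta$ and the entries of $V$ are algebraic over $K$. So $V$ is an algebraic function of $\zeta$ and has finitely many branches. The braid orbit of the Stokes matrix is then finite. But a generator of the braid group acts by $(s_1,s_2,s_3)\mapsto(-s_1,s_3-s_1s_2,s_2)$. Starting from $(3,3,3)$, the values of $|s_2|$ form the unbounded sequence $3,6,15,39,\dots$.
\end{proof}

From now on we identify $K$ with the rational function field of section \ref{equation}, with the derivation $X$.

\begin{lemma}\label{subfields}
Every differential subfield $K_1\ne\CC$ of $K$ has transcendence degree 3 over $\CC$.
\end{lemma}

\begin{proof}
Transcendence degree 1 would give $\td(K_1)=2$. Suppose that the degree is 2. The derivations that vanish on $K_1$ then form a stable line, which contains $X$ by proposition \ref{planes}. So $K_1$ consists of constants. Any $f\in K_1\setminus\CC$ then generates a differential subfield of transcendence degree 1, which we have just excluded.
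\end{proof}

Call a differential field $F$ of finite transcendence degree $n$ over $\CC$ \emph{minimal} if, for every differential field $L$ in a common extension, $LF$ has transcendence degree $0$ or $n$ over $L$. We need a theorem of Moosa and Pillay (\cite{MP} proposition 2.3), combined with the Zilber dichotomy for differential fields \cite{PZ}. Let $F$ be finitely generated of transcendence degree $n>0$ over $\CC$, and assume that its differential subfields all have transcendence degree $0$ or $n$. Then, in a suitable extension, one of the following holds.
\begin{itemize}
\item[(a)] There are a differential field $L$, algebraically disjoint from $F$ over $\CC$, and constants $\gamma_1,\dots,\gamma_r$ such that $F$ is algebraic over $L(\gamma_1,\dots,\gamma_r)$.
\item[(b)] The field $F$ has the same algebraic closure as the compositum of $r$ algebraically independent copies of one minimal differential field.
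\end{itemize}

\begin{proposition}\label{minimal}
The field $K$ is minimal, i.e.\ $\td(L)\in\{0,3\}$ for every $L$.
\end{proposition}

\begin{proof}
By lemma \ref{subfields} the theorem above applies to $K$. Adjoining the $\gamma_i$ one at a time, we see from lemma \ref{not2} that (a) is impossible. In case (b) the number $r$ divides 3. If $r=3$ the copies have transcendence degree 1, and lemma \ref{not2} again gives a contradiction. So $r=1$.
\end{proof}

\begin{definition}\label{accessible}
A differential subfield of $\calU$ is \emph{accessible} if it is obtained from $\CC$ by finitely many differential extensions $L\subset L_1$ of the following kinds.
\begin{enumerate}
\item The transcendence degree of $L_1$ over $L$ is at most 2.
\item $L_1$ is generated by the entries of a vector $y$ with $y'=Ay$, where $A$ is a matrix over $L$.
\item $L_1$ is generated by the coordinates of a point of a complex abelian variety whose logarithmic derivative is defined over $L$.
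\item $L_1=L(E_2,E_4,E_6)$, where for some $\varphi\in L$
\[ E_2'=\varphi\,\frac{E_2^2-E_4}{12},\qquad E_4'=\varphi\,\frac{E_2E_4-E_6}3,\qquad E_6'=\varphi\,\frac{E_2E_6-E_4^2}2. \]
\end{enumerate}
\end{definition}

By Ramanujan's equations, step (iv) covers the Eisenstein series evaluated at any function $\tau$ with $\tau'\in L$.

\begin{proposition}\label{tower}
If $L$ is accessible, then $\td(L)=3$.
\end{proposition}

\begin{proof}
By lemma \ref{generic} it is enough to show that each step preserves the value 3. For (i) this follows from proposition \ref{minimal}.

For (ii), adjoin to $\calU$ a square matrix $Y$ of independent variables, and set $Y'=AY$. Then $\td(L(Y))=3$. The entries of $Y^{-1}y$ are constants. Adjoining them one at a time, we reach a field that contains $L_1$ and still has $\td=3$ by lemma \ref{not2}. For (iii) we argue in the same way. Here $Y$ is a generic point of the abelian variety with the prescribed logarithmic derivative, and its difference with the given point is constant.

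For (iv), suppose that $\td(L_1)\ne3$. By proposition \ref{minimal}, the elements $E_2,E_4,E_6$ are then algebraically independent over $L$, and $L_1$ and $LK$ have the same algebraic closure. Let $Y_1$ be the $L$-linear derivation given by the equations in (iv) with $\varphi=1$, and let $Y_2=\sum_kkE_k\,\partial/\partial E_k$. Their commutators with $'$ are $0$ and a multiple of $Y_1$, respectively. So $Y_1$ spans a stable line that lies in a stable plane. This contradicts proposition \ref{planes}.
\end{proof}


\section{Higher genus}\label{higher}

In genus 1, the recursion of Eguchi, Hori and Xiong \cite{EHX}, proved by Pandharipande \cite{P}, reads
\begin{equation}\label{genus1}
\Phi_1'=\frac{c'-3c+2b}{8w}=\frac{e-36w+w^2}{8w^2}.
\end{equation}
For $g\ge2$ we use Givental's formula \cite{Gi1}, \cite{Gi2} (see also \cite{T}), with the conventions of \cite{PPZ}. Define the matrix series $R(z)=\sum_kR_kz^k$ by $R_0=1$ and $[R_{k+1},\diag(u)]=(k+V)R_k$. Explicitly, for $k\ge1$ and $i\ne j$,
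\begin{equation}\label{R}
(R_k)_{ij}=\frac{\big((k-1+V)R_{k-1}\big)_{ij}}{u_j-u_i},\qquad
(R_k)_{ii}=-\frac1k\sum_{j\ne i}V_{ij}(R_k)_{ji}.
\end{equation}
Its inverse is $Q(z)=R(-z)^t$. Set
\[ \sum_kT_kz^k=z\,\big(\psi-Q(z)\psi\big),\qquad
\sum_{k,l}C_{kl}\,z_1^kz_2^l=\frac{1-Q(z_1)Q(z_2)^t}{z_1+z_2}. \]

Consider connected graphs with unordered leaves. Each vertex carries a genus and a colour $i$, and each half-edge and leaf carries an integer $k\ge0$. We assign the following weights.
\begin{itemize}
\item A vertex of genus $g_0$ and colour $i$ with adjacent labels $k_1,\dots,k_n$ has weight $\psi_i^{2-2g_0-n}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_{g_0}$. The bracket is the usual intersection number on $\bar M_{g_0,n}$, and is zero in the unstable range.
\item A leaf with label $k$ at a vertex of colour $i$ has weight $T^i_k$.
\item An edge with labels $k,l$ at vertices of colours $i,j$ has weight $C^{ij}_{kl}$.
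\end{itemize}
Let $\calF_g(u,V,\psi)$ be the sum, over all such graphs of total genus $g$, of the product of the weights divided by the number of automorphisms. The sum is finite for dimension reasons, because $T_0=T_1=0$. Givental's formula states that
\begin{equation}\label{givental}
\Phi_g=\calF_g(u,V,\psi)\qquad\text{for }g\ge2.
\end{equation}

By (\ref{charpoly}) the right hand side makes sense for every matrix (\ref{U}) with $w\delta\ne0$. It does not depend on the order and the signs of the eigenvectors, so it is a rational function of $a,b,c$. Thus $\Phi_g\in K$ for all $g\ne1$. We need one fact about these rational functions, whose proof we defer to the next section.

\begin{proposition}\label{three}
For distinct $g_1,g_2,g_3\ne1$, the elements $\Phi_{g_1},\Phi_{g_2},\Phi_{g_3}$ of $K$ are algebraically independent over $\CC$.
\end{proposition}

Now let $\calU$ be any differential field that contains $q$ and all the $\Phi_g$.

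\begin{theorem}\label{main}
Let $L\subset\calU$ be accessible, or more generally any differential subfield over which $\Phi_0$ is not algebraic.
\begin{enumerate}
\item The least order of an algebraic differential equation for $\Phi_g$ over $L$ is 3 for $g\ne1$, and 4 for $g=1$. An equation of this order exists already over $\CC$.
\item A set $\{\Phi_g:g\in S\}$ is algebraically independent over $L$ if $S\setminus\{1\}$ has at most three elements. Otherwise it is algebraically dependent over $\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{minimal} and \ref{tower} give $\td(L)=3$. So elements of $K$ that are algebraically independent over $\CC$ remain so over $L$.

We first show that $\Phi_1$ is transcendental over $LK$. If it were not, its normalized trace would be an element $f\in L(a,b,c)$ with $f'=\Phi_1'$. Consider poles along $w=0$, using $w'=h-3e/w$. If $f$ has no pole there, then $f'$ has a pole of order at most 1. If $f$ has a pole of order $n\ge1$, then $f'$ has one of order $n+2$. But $\Phi_1'$ has a pole of order exactly 2 by (\ref{genus1}).

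(i): The series $\Phi_g$ for $g\ne1$, and the series $\Phi_1'$, are non-constant elements of $K$. By lemma \ref{subfields} each of them generates a differential field of transcendence degree 3 over $\CC$, and hence over $L$. So $\Phi_1$ generates one of transcendence degree 4. This transcendence degree is the least order of a differential equation.

(ii): The independence follows from proposition \ref{three} and the transcendence of $\Phi_1$ over $LK$. Any four elements of $K$ are dependent over $\CC$. As our series have rational coefficients, a relation can be chosen over $\QQ$.
\end{proof}

\begin{corollary}\label{norecursion}
Fix $g\ge0$. There are no polynomials $p_0,\dots,p_r\in\CC[d]$, not all zero, such that $\sum_ip_i(d)\,N_{g,d+i}=0$ for all large $d$.
\end{corollary}

\begin{proof}
Such a recursion would yield one of the same kind for $N_{g,d}/(3d-1+g)!$, and hence a linear differential equation for $\Phi_g$ over $\CC(q)$. Then $\Phi_g$ would lie in an accessible field.
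\end{proof}

\begin{remark}
By \cite{WZ}, the corollary excludes any formula for $N_{g,d}$, with $g$ fixed, as a terminating multiple sum of proper hypergeometric terms with a fixed number of summation indices. It only requires first-order and linear steps in proposition \ref{tower}, so it does not depend on the model-theoretic input \cite{MP}, \cite{PZ}.
\end{remark}

\begin{remark}
The proof of (i) also shows that one genus determines the others. For any $g,g'\ne1$, the series $\Phi_{g'}$ is algebraic over $\CC(\Phi_g,\Phi_g',\Phi_g'')$.
\end{remark}


\section{Computation of the polar parts}\label{polar}

It remains to prove proposition \ref{three}. We will let two eigenvalues of $U$ collide, which reduces (\ref{givental}) to a graph sum with two colours, and then expand that sum to second order.

Let $x$ be close to $0$, and put
\[ \Delta_1=1+\tfrac x2,\qquad \Delta_2=1-\tfrac x2,\qquad \psi_1=\Delta_1^{-1/2},\qquad \psi_2=\Delta_2^{-1/2}. \]
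Denote by $f_g(v,x)$ the graph sum $\calF_g$ for two colours, with these $\psi_i$ and with $u=(0,1)$ and $V_{12}=-V_{21}=v$. It is polynomial in $v$ and holomorphic in $x$.

\begin{lemma}\label{collide}
There is a family of points $(a,b,c)$, depending holomorphically on $(\varepsilon,v,x)$ for $v\ne0$ and small $\varepsilon$ and $x$, along which
\[ \Phi_0=a_0(v)+O(\varepsilon),\qquad \Phi_g=Z^{g-1}\big(f_g(v,x)+O(\varepsilon)\big)\quad\text{for }g\ge2. \]
Here $a_0$ is a non-constant rational function, and $Z$ is $\varepsilon^{-3}$ times a non-zero function of $v$ and $x$.
\end{lemma}

\begin{proof}
Choose $\psi_3$ with $\psi_1^2+\psi_2^2+\psi_3^2=0$, set $u=(0,\varepsilon,1)$, and let $V$ be the skew-symmetric matrix with
\[ V_{12}=v,\qquad V_{13}=-\frac{\psi_1+v\psi_2}{\psi_3},\qquad V_{23}=\frac{v\psi_1-\psi_2}{\psi_3}. \]
Then $V\psi=-\psi$, so $V$ has eigenvalues $-1,0,1$. Its kernel is spanned by the unit vector $n=\sqrt{-1}\,(V_{23},-V_{13},v)$. Put
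\[ \tau=-\sum_iu_i\psi_i^2,\qquad r=\frac13\sum_iu_i\psi_in_i,\qquad \alpha=\frac\tau{r^2},\qquad \gamma=\frac r\tau. \]
We identify $1$ with $\gamma\psi$ and $H$ with $n$. We identify $H^2$ with the eigenvector of eigenvalue 1 whose product with $\gamma\psi$ is 1. The standard bilinear form then becomes the Poincar\'e pairing, and $V$ becomes the grading operator.

For a unique scalar $\beta$, the self-adjoint operator $U=\alpha\diag(u)+\beta$ satisfies
\[ (U1,1)=-1,\qquad (U1,H)=3,\qquad (U1,H^2)=0. \]
The self-adjoint operators with these properties are exactly the matrices (\ref{U}). This defines our family.

A dimension count at the vertices shows that replacing $R(z)$ by $R(\varepsilon z)$ multiplies the graph sum by $\varepsilon^{3g-3}$. So $\calF_g$ is homogeneous of degree $3-3g$ in the differences $u_i-u_j$. It is also homogeneous of degree $2-2g$ in $\psi$. Along our family we therefore have
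\[ \Phi_g=(r^4/\tau)^{g-1}\,\calF_g(u,V,\psi). \]
By (\ref{R}), the coefficients of $R(\varepsilon z)$ are regular at $\varepsilon=0$. Their limit is the direct sum of the two-colour $R$-matrix and the constant 1. Hence $\varepsilon^{3g-3}\calF_g(u,V,\psi)=f_g+O(\varepsilon)$. At $\varepsilon=0$ we have $\tau=-\psi_3^2$ and $r^2=-v^2\psi_3^2/9$, which gives the claim with $Z=-v^4\psi_3^2/(81\varepsilon^3)$.

Finally, $U-\beta$ has rank one at $\varepsilon=0$. Its lower left $2\times2$ minor then gives $\beta=c+9$, so $\chi(y)=y^2(y-\alpha)$. Our point thus lies on $\Gamma$, with $h=-\alpha=-9/v^2$. On $\Gamma$ the function $a$ is a quadratic polynomial in $h$, so $a_0$ is as claimed.
\end{proof}

To expand $f_g$ we need the one-point numbers $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$ and Dijkgraaf's formula for the two-point numbers (see \cite{LX}). Put
\[ I_k=\int_0^1(1-\xi^2)^k\,d\xi,\qquad G(y)=\sum_{k\ge0}\frac{I_k}{8^kk!}\,y^k, \]
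so that $I_0=1$ and $I_k=\frac{2k}{2k+1}I_{k-1}$. With $y=st(s+t)$, Dijkgraaf's formula is
\[ \frac1{s+t}+\sum_{g\ge1}\sum_{k,l}\langle\tau_k\tau_l\rangle_g\,s^kt^l=\exp\Big(\frac{s^3+t^3}{24}\Big)\frac{G(y)}{s+t}. \]
Using the upper signs for $i=1$ and the lower signs for $i=2$, define
\[ A_i(t)=\frac{\psi_i}{t^2}\exp\Big(\!\pm\frac{\Delta_it^3}{24}\Big),\qquad
B_i(s,t)=\pm\exp\Big(\!\pm\frac{\Delta_i(s^3+t^3)}{24}\Big)\frac{G(\pm\Delta_iy)}{s+t}. \]
We call $\psi_i/t^2$ and $\pm1/(s+t)$ their \emph{unstable terms}. The remaining terms generate the weights of the vertices of colour $i$ and valence 1 and 2, with an extra sign $(-1)^k$ for each label $k$ if $i=2$.

We also need a linear functional $\Lambda$. Its domain is the direct sum of $(s+t)^{-1}\CC[s,t]$ and the span of the Laurent monomials in $s,t$ that have a negative exponent. It is zero on the second summand. On the first it is given by $\Lambda(f)=\int_0^\infty\!\int_0^\infty f\exp(-s-t)\,ds\,dt$. For $k,l\ge0$ we then have
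\begin{equation}\label{Lambda}
\Lambda(s^kt^l)=k!\,l!,\qquad \Lambda\Big(\frac{s^kt^l}{s+t}\Big)=\frac{k!\,l!}{k+l+1},\qquad \Lambda\Big(\frac{t^{k+2}}{s^2(s+t)}\Big)=\frac{k!}{k+1}.
\end{equation}
The last formula comes from $\frac{t^2}{s^2(s+t)}=\frac t{s^2}-\frac1s+\frac1{s+t}$.

\begin{lemma}\label{expansion}
For $g\ge2$ we have
\[ f_g=\frac{(3g-4)!}{24^g\,g!}\,\psi_1\psi_2\,x^g\,v+m_g(x)\,v^2+O(v^3), \]
where
\[ m_g=\tfrac12\,\Lambda\big[B_1A_2(s)A_2(t)+B_2A_1(s)A_1(t)+B_1B_2\big]_g. \]
Here $[\,\cdot\,]_g$ denotes the part of degree $2-2g$ in $(\psi_1,\psi_2)$, taken before the $\psi_i$ are expressed in terms of $x$.
\end{lemma}

\begin{proof}
Let $\phi_1(z)=\sum_{k\ge1}(k-1)!\,z^k$ and $\phi_2(z)=\sum_{k\ge1}(k-1)!\,z^k/k$. Modulo $v^3$, the recursion (\ref{R}) gives
\[ Q(z)=\begin{pmatrix}1+v^2\phi_2(z)&-v\phi_1(z)\\v\phi_1(-z)&1+v^2\phi_2(-z)\end{pmatrix}. \]
To the same order, the leaves with $k\ge2$ therefore have the weights
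\[ T^1_k=(k-2)!\,\Big(v\psi_2-\frac{v^2\psi_1}{k-1}\Big),\qquad
T^2_k=(-1)^k(k-2)!\,\Big(v\psi_1+\frac{v^2\psi_2}{k-1}\Big), \]
and the edges have the weights
\[ C^{12}_{kl}=(-1)^l(k+l)!\,v,\qquad C^{11}_{kl}=-\frac{k!\,l!\,v^2}{k+l+1},\qquad C^{22}_{kl}=(-1)^{k+l}\frac{k!\,l!\,v^2}{k+l+1}. \]
By (\ref{Lambda}), an edge between different colours amounts to giving both half-edges the same variable and applying $v\Lambda$. The same rule produces all the other weights if we admit unstable terms as vertices. The first-order part of a leaf is an edge to the unstable term of an $A_i$. An edge between equal colours is a pair of edges joined by the unstable term of a $B_i$. The second-order part of a leaf is such a pair that ends in the unstable term of an $A_i$.

So the coefficient of $v$ comes from the graph with one edge, and it equals
\[ \Lambda[A_1(t)A_2(t)]_g=\psi_1\psi_2\,\frac{(\Delta_1-\Delta_2)^g}{24^g\,g!}\,\Lambda(t^{3g-4}). \]
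The coefficient of $v^2$ comes from the three connected bipartite graphs with two edges, namely the two chains and the double edge. Each has symmetry factor $\frac12$. Products in which all factors are unstable do not contribute for $g\ge2$.
\end{proof}

The coefficient of $v$ vanishes to order $g$ at $x=0$. The next coefficient behaves very differently, and this is what separates three genera.

\begin{lemma}\label{order}
For $g\ge3$, the order of vanishing of $m_g$ at $x=0$ is 0 if $g$ is odd, and 1 if $g$ is even. More precisely,
\begin{align*}
m_g&=\frac{(3g-4)!\,I_{g-1}I_{g-2}}{32^{g-1}\,g!\,(4g^2-1)}+O(x)&&(g\text{ odd}),\\
m_g&=\frac{(3g-4)!\,I_{g-1}I_{g-2}}{2\cdot32^{g-1}(g-1)!}\Big(\frac2{3(g-1)(g-2)}-\frac1{4g^2-1}\Big)\,x+O(x^2)&&(g\text{ even}).
\end{align*}
\end{lemma}

\begin{proof}
The expression in brackets in lemma \ref{expansion} is $\exp\big(x(s^3+t^3)/24\big)\,W$, where
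\[ W=\frac{G(\Delta_1y)/\Delta_2-G(-\Delta_2y)/\Delta_1}{s^2t^2(s+t)}-\frac{G(\Delta_1y)\,G(-\Delta_2y)}{(s+t)^2}. \]
Let $W_j$ be the part of $W$ of degree $j$ in $(\Delta_1,\Delta_2)$. Then
\begin{equation}\label{mg}
2m_g=\Lambda(W_{g-1})+\frac x{24}\,\Lambda\big((s^3+t^3)\,W_{g-2}\big)+O(x^2).
\end{equation}
Put $\sigma=s+t$ and $p=4st/\sigma^2$. Then $y=\sigma^3p/4$ and $s^3+t^3=\sigma^3(1-\frac34p)$. On the terms occurring below, $\Lambda$ is given by the integral, so that $\Lambda(\sigma^{3g-5}p^k)=(3g-4)!\,I_k$. For $j\ge1$ we have
\[ W_j=\frac{\sigma^{3j-2}}{32^j\,j!}\left(\frac{I_{j+1}\,p^{j-1}}{2(j+1)}\cdot\frac{\Delta_1^{j+2}+(-1)^j\Delta_2^{j+2}}{\Delta_1\Delta_2}-M_j\,p^j\right), \]
where
\[ M_j=\int_0^1\!\!\int_0^1\Big(\eta^2-\xi^2+\frac x2\,(2-\xi^2-\eta^2)\Big)^j\,d\xi\,d\eta. \]
For even $n$, splitting the square along its diagonal gives
\[ \iint(\eta^2-\xi^2)^n=\frac{I_n}{n+1},\qquad \iint(\eta^2-\xi^2)^n(\xi^2+\eta^2)=\frac{2I_n}{2n+3}. \]
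For odd $n$ both integrals vanish. So modulo $x^2$ we have $M_j=\frac1{j+1}I_j$ for even $j$, and $M_j=\frac{j+1}{2j}I_j\,x$ for odd $j$. It follows that, modulo $x^2$,
\[ W_j=\frac{\sigma^{3j-2}}{32^j\,j!}\cdot\begin{cases}
\dfrac{I_{j+1}\,p^{j-1}-I_j\,p^j}{j+1}&\text{for even }j,\\[2ex]
\Big(\dfrac{j+2}{2(j+1)}\,I_{j+1}\,p^{j-1}-\dfrac{j+1}{2j}\,I_j\,p^j\Big)\,x&\text{for odd }j.
\end{cases} \]

Now insert this into (\ref{mg}). For odd $g$ we get
\[ 2m_g(0)=\frac{(3g-4)!}{32^{g-1}\,g!}\,\big(I_gI_{g-2}-I_{g-1}^2\big). \]
For even $g$ we get $m_g(0)=0$. The term $\frac34p$ contributes nothing, and the coefficient of $x$ in $2m_g$ is
\[ \frac{(3g-4)!}{32^{g-1}(g-1)!}\left(\frac{g+1}{2g}\,I_gI_{g-2}-\frac g{2(g-1)}\,I_{g-1}^2+\frac43\big(I_{g-1}I_{g-3}-I_{g-2}^2\big)\right). \]
The recursion for the $I_k$ turns these into the stated expressions, both of which are positive.
\end{proof}

\begin{proof}[Proof of proposition \ref{three}]
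Let $g_1<g_2<g_3$. Recall that series are algebraically independent as soon as their lowest parts with respect to some grading are. We first apply this to the expansions in $\varepsilon$ of lemma \ref{collide}. In their lowest parts we may use $Z$ as an independent variable in place of $\varepsilon$.

If $g_1=0$, the lowest parts are $a_0(v)$, $Z^{g_2-1}f_{g_2}$ and $Z^{g_3-1}f_{g_3}$. They are independent provided that $f_{g_2}^{g_3-1}/f_{g_3}^{g_2-1}$ depends on $x$. By lemma \ref{expansion}, the lowest term of this quotient in $v$ is a non-zero multiple of $(v\psi_1\psi_2x)^{g_3-g_2}$. This settles the case $g_1=0$.

Now let $g_1\ge2$, so that $g_3\ge4$. We have to show that the three functions $Z^{g_i-1}f_{g_i}$ are independent. Let $\ell$ be the largest odd number with $\ell\le g_3$, and give $Z,x,v$ the weights $0,1,\ell$. We have
\[ g_1<\ell,\qquad g_2\le\ell,\qquad g_3<2\ell. \]
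Set $z=v/x^\ell$. By lemmas \ref{expansion} and \ref{order}, the lowest parts of our functions are non-zero multiples of
\[ (Zx)^{g_i-1}\,(vx)\,P_i(z), \]
where the $P_i$ are polynomials with constant term 1, and
\[ P_1=1,\qquad \deg P_2\le1,\qquad \deg P_3=1. \]
The functions $\log(Zx)$, $\log(vx)$ and $z$ are local coordinates. With respect to them, the logarithms of the lowest parts have the Jacobian determinant
\[ \det\begin{pmatrix}g_1-1&1&0\\g_2-1&1&\partial_z\log P_2\\g_3-1&1&\partial_z\log P_3\end{pmatrix}
=(g_3-g_1)\,\partial_z\log P_2-(g_2-g_1)\,\partial_z\log P_3. \]
For $z\to\infty$ this is asymptotic to $(g_3-g_2)/z$ if $\deg P_2=1$, and to $(g_1-g_2)/z$ if $\deg P_2=0$. In both cases it is non-zero. This proves the proposition, and with it theorem \ref{main}.
\end{proof}


\section{Some examples}\label{examples}

The formulas of section \ref{polar} can be compared with known results in low genus.

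\begin{example}
The formulas of lemma \ref{expansion} hold for arbitrary $\psi_1,\psi_2$, with $\Delta_i=\psi_i^{-2}$ and $x=\Delta_1-\Delta_2$. The two-dimensional Frobenius manifold of conformal dimension $\hat c$ corresponds to $\psi_1=1$, $\psi_2^2=-1$ and $v\psi_2=-\hat c/2$. In genus 2 the chains contribute $-\frac{11}{720}$ to $m_2$, and the double edge contributes $-\frac5{72}$. So
\[ f_2=-\frac{\hat c}{288}+\frac{61\,\hat c^2}{2880}+O(\hat c^3). \]
This agrees with the genus-2 potential computed in \cite{Gi1}, which in our normalization is $\hat c\,(3\hat c-1)(\hat c-1)^2(3\hat c-5)(\hat c-2)/2880$.
\end{example}

\begin{example}
Lemma \ref{order} gives the following lowest terms of $m_g$.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{|c|ccc|}\hline
&g=3&g=4&g=5\\\hline
m_g&\frac1{5040}&\frac x{420}&\frac1{1680}\\\hline
\end{array} \]
The first entry can also be obtained graph by graph from the intersection numbers of genus at most 3, among them
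\[ \langle\tau_2\tau_6\rangle_3=\frac{77}{414720},\qquad \langle\tau_3\tau_5\rangle_3=\frac{503}{1451520},\qquad \langle\tau_4\tau_4\rangle_3=\frac{607}{1451520}. \]
At $x=0$ the two chains together contribute $\frac1{336}$, and the double edge contributes $-\frac1{360}$. Their sum is $\frac1{5040}$.
\end{example}


\begin{thebibliography}{EHX}

\bibitem[BL]{BL} J. Bryan, N. C. Leung, \emph{The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[CH]{CH} L. Caporaso, J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998).

\bibitem[CL]{CL} S. Cantat, F. Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[D]{D} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer (1999).

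\bibitem[DI]{DI} P. Di Francesco, C. Itzykson, \emph{Quantum intersection rings}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser (1995).

\bibitem[EHX]{EHX} T. Eguchi, K. Hori, C.-S. Xiong, \emph{Quantum cohomology and Virasoro algebra}, Phys. Lett. B \textbf{402} (1997).

\bibitem[FM]{FM} S. Fomin, G. Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem[FS]{FS} J. Freitag, T. Scanlon, \emph{Strong minimality and the $j$-function}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[Gi1]{Gi1} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Internat. Math. Res. Notices (2001), no.~23.

\bibitem[Gi2]{Gi2} A. Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem[Gu1]{Gu1} D. Guzzetti, \emph{Stokes matrices and monodromy of the quantum cohomology of projective spaces}, Comm. Math. Phys. \textbf{207} (1999).

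\bibitem[Gu2]{Gu2} D. Guzzetti, \emph{Inverse problem and monodromy data for three-dimensional Frobenius manifolds}, Math. Phys. Anal. Geom. \textbf{4} (2001).

\bibitem[J]{J} R. Jaoui, \emph{Generic planar algebraic vector fields are strongly minimal and disintegrated}, Algebra Number Theory \textbf{15} (2021).

\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem[LX]{LX} K. Liu, H. Xu, \emph{The $n$-point functions for intersection numbers on moduli spaces of curves}, Adv. Theor. Math. Phys. \textbf{15} (2011).

\bibitem[Mah]{Mah} K. Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. \textbf{10} (1969).

\bibitem[Man]{Man} Yu. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\PP^2$}, Amer. Math. Soc. Transl. Ser. 2 \textbf{186} (1998).

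\bibitem[MP]{MP} R. Moosa, A. Pillay, \emph{Some model theory of fibrations and algebraic reductions}, Selecta Math. \textbf{20} (2014).

\bibitem[P]{P} R. Pandharipande, \emph{A geometric construction of Getzler's elliptic relation}, Math. Ann. \textbf{313} (1999).

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\bar M_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[PZ]{PZ} A. Pillay, M. Ziegler, \emph{Jet spaces of varieties over differential and difference fields}, Selecta Math. \textbf{9} (2003).

\bibitem[T]{T} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem[U]{U} H. Umemura, \emph{Second proof of the irreducibility of the first differential equation of Painlev\'e}, Nagoya Math. J. \textbf{117} (1990).

\bibitem[V]{V} R. Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000).

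\bibitem[W]{W} H. Watanabe, \emph{Birational canonical transformations and classical solutions of the sixth Painlev\'e equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{27} (1998).

\bibitem[WZ]{WZ} H. Wilf, D. Zeilberger, \emph{An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent. Math. \textbf{108} (1992).

\end{thebibliography}

\end{document}
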